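\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[An effective \L ojasiewicz inequality by counting monomials]
{Koll\'ar's Effective \L ojasiewicz Inequality\\ by Counting Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Suppose that a finite system of polynomial inequalities $f_i(\x)\leq 0$
has no solution in a punctured neighborhood of the origin of $\R^n$.
The function $\Phi=\max_i f_i$ measures how badly the system fails.
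By an inequality that goes back to \cite{loj}, it is bounded from below
near the origin by a positive multiple of some power $\|\x\|^M$.
Which $M$ can be guaranteed if we know only that the $f_i$ have degree
at most $d$? A standard example (cf.\ \cite{jks}, \cite[Example 1]{kol})
rules out everything below $d^n$.

\begin{exmp}\label{chain.exmp}
Take the polynomials $\pm(x_{i+1}-x_i^d)$ for $i<n$, together with
$\pm x_n^d$. Their maximum is positive away from the origin. At the point
$(u,u^d,\dots,u^{d^{n-1}})$, whose norm is about $|u|$ for small $u$,
the maximum is only $|u|^{d^n}$.
\end{exmp}

For one polynomial with an isolated zero, \cite{gwoz} obtained the exponent
$(d-1)^n+1$. For any number of polynomials, \cite{kol} obtained $d^n$
times a binomial coefficient, together with a similar estimate at infinity.
The results of \cite{sol, ks, bmn} allow nonisolated zeros, but their
exponents are larger; the one in \cite{bmn} is $(8d)^{2(n+7)}$.

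The purpose of this note is to give a short proof of Koll\'ar's theorem,
with the same exponent. The original proof places the minima of $\Phi$ on a
complex algebraic curve, using Bertini's theorem and Lefschetz pencils.
It then counts critical points on complete intersections by means of the
Picard--Lefschetz formulas and Chern classes. The proof below stays over
$\R$ and needs only linear algebra, calculus and convergent subsequences.
It uses no form of B\'ezout's theorem, no resultants and no
semi--algebraic geometry. The exponent comes from a count of monomials.

\begin{defn}
Fix integers $n,d\geq 1$. Throughout the paper we write
$$
B(n-1):=\max_{1\leq k\leq n}\binom{n-1}{k-1}
\qtq{and} N:=B(n-1)d^n.
$$
\end{defn}

\begin{thm}[{\cite[Theorem 4]{kol}}]\label{main.thm}
Let $\Phi$ be the pointwise maximum of finitely many polynomials
$f_i\in\R[x_1,\dots,x_n]$, each of degree at most $d$.
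\begin{enumerate}
\item If $\Phi$ is positive on a punctured neighborhood of the origin,
then for some $C>0$ we have $\Phi(\x)\geq C\|\x\|^{N}$ whenever
$\|\x\|$ is small enough.
\item If $\Phi$ is positive outside a bounded set,
then for some $C>0$ we have $\Phi(\x)\geq C\|\x\|^{-N}$ whenever
$\|\x\|$ is large enough.
\end{enumerate}
\end{thm}

\begin{rem}\label{credit.rem}
Several ingredients of the proof are borrowed. From \cite{kol} come the
maximum norm (credited there to Gwo\'zdziewicz), the rescaling of the
$f_i$ by general positive constants, and the device of turning
constraints into further terms of the maximum.

The closest earlier method that I know is that of \cite{jpt}, which builds
on \cite{jps} and \cite[Chap.\ 13]{bpr}. In order to bound the minimum
of a polynomial on a semi--algebraic set, these authors deform the data
by sums of $d$th powers with coefficients taken from a Cauchy matrix.
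They find an equation for the critical values and then let the deformation
tend to zero. We follow this plan. Their equation is a bihomogeneous
resultant. Its nonvanishing is checked by studying the deformed system in
a product of complex projective spaces, and its degree is bounded by a
B\'ezout number.

Producing an algebraic relation by comparing dimensions is also an old idea.
It is familiar from Perron's work on algebraic dependence \cite{per}, which
was applied to the effective Nullstellensatz in \cite{jel}.

What I believe to be new is the way these ideas are combined in
(\ref{count.prop}). We deform in degree $d+1$, so that the top degree part
of each Jacobian minor is a single monomial. The relation, however, is
sought among the {\it undeformed} polynomials, so the degree $d+1$ never
enters the bound. There is no need to prove that anything is smooth,
finite or of the expected dimension.
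\end{rem}

The version with constraints follows just as in \cite[Corollary 6]{kol}.

\begin{cor}
Let $X\subset\R^n$ be defined by finitely many conditions $g_a=0$ and
$h_b\geq 0$ of degree at most $d$. Both parts of (\ref{main.thm}) remain
true if the hypothesis and the conclusion are restricted to $\x\in X$.
\end{cor}

Proof. Apply (\ref{main.thm}) to the maximum of the $f_i$, the $\pm g_a$
and the $-h_b$. This maximum is positive off $X$, and it agrees with $\Phi$
at those points of $X$ where $\Phi>0$.\qed

\begin{say}[Proof of (\ref{main.thm})]\label{proof.say}{\ }

All norms on $\R^n$ are equivalent, so we take $\|\x\|=\max_i|x_i|$.
The $2n$ cones $\pm x_i=\|\x\|$ cover $\R^n$, and by symmetry it is enough
to prove the estimates on the cone $x_1=\|\x\|$. Write $\x=(r,\y)$ with
$\y=(y_1,\dots,y_{n-1})$, so that this cone is given by $\|\y\|\leq r$.
We may assume that $r>0$, since in the first part $\Phi(0)\geq 0$
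by continuity. (If $n=1$ then $\y$ ranges over the zero vector space.
This case needs no separate treatment.)

Add the linear forms $\pm y_l-r$ to the given polynomials and call the
enlarged list $f_1,\dots,f_m$. For positive weights $w_1,\dots,w_m$,
to be chosen later, set
$$
\Psi(r,\y):=\max_j\frac{f_j(r,\y)}{w_j}
\qtq{and}
\psi(r):=\min_{\y\in\R^{n-1}}\Psi(r,\y).
$$
The added forms ensure that $\Psi(r,\y)\to\infty$ as $\|\y\|\to\infty$.
Thus, for each $r$, the minimum is attained and the minimum points form a
bounded set.

Suppose that $\Phi>0$ on the set $\|\x\|=r$. If $\|\y\|\leq r$ then one of
the original polynomials is positive at $(r,\y)$, and if $\|\y\|>r$ then
one of the added forms is. Hence $\psi(r)>0$. For $\|\y\|\leq r$ the added
forms are $\leq 0$, so the maximum defining $\Psi$ is attained by an
original polynomial. Therefore
$$
\Phi(r,\y)\geq \bigl(\min_j w_j\bigr)\cdot\psi(r)>0
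\qtq{for $\|\y\|\leq r$,}
$$
and it remains to bound $\psi(r)$ from below.

We prove in (\ref{limit.say}) that, for suitable weights, the graph of $\psi$
is covered by finitely many plane curves $Q(r,\eta)=0$, where each $Q$ is a
nonzero polynomial of degree at most $N$ in $r$. Applying the next lemma to
each of them gives both parts of (\ref{main.thm}).
\end{say}

\begin{lem}\label{root.lem}
Let $Q(r,\eta)$ be a nonzero real polynomial of degree at most $N$ in $r$.
There is a $c>0$ such that every solution of $Q(r,\eta)=0$ with $r,\eta>0$
satisfies $\eta\geq c\,r^N$ if $r$ is small enough, and
$\eta\geq c\,r^{-N}$ if $r$ is large enough.
\end{lem}

Proof. Only solutions with $\eta\leq 1$ need to be considered. After
dividing $Q$ by a power of $\eta$, we can write $Q=q(r)+\eta R(r,\eta)$
with $q\neq 0$. Both $q$ and $R$ have degree at most $N$ in $r$, so there
is a constant $A>0$ such that these solutions satisfy
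$$
|q(r)|=\eta\,|R(r,\eta)|\leq A\,\eta\,\max\{1,r\}^N.
$$
On the other hand, for some $a>0$ we have $|q(r)|\geq a\,r^N$ for small $r$
and $|q(r)|\geq a$ for large $r$.\qed

\begin{say}[Deforming the $f_j$]\label{deform.say}{\ }

Fix a real $m\times(n-1)$ matrix $(c_{jl})$ all of whose square
submatrices are invertible, for instance the Cauchy matrix
$c_{jl}=1/(j+l)$. For real $t\neq 0$ set
$$
F_{j,t}:=f_j+\frac{t}{d+1}\sum_{l=1}^{n-1}c_{jl}\,y_l^{d+1}.
$$
From now on $J$ denotes a subset of $\{1,\dots,m\}$ with $1\leq |J|\leq n$.
We write $f_J=(f_j:j\in J)$ and $w_J=(w_j:j\in J)$. Let
$S_{J,t}\subset\R^n$ be the set of points where the vectors
$$
\nabla_{\y}F_{j,t}\in\R^{n-1},\quad j\in J,
$$
are linearly dependent.
\end{say}

The algebraic content of the theorem lies in the following statement,
which is proved in (\ref{count.say}).

\begin{prop}\label{count.prop}
There is an integer $s=s(n,d)$ with the following property. For every $J$
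and every $t\neq 0$ there is a nonzero real polynomial $P_{J,t}(r,\z)$, of
degree at most $N$ in $r$ and of total degree at most $s$ in
$\z=(z_j:j\in J)$, such that
$$
P_{J,t}\bigl(r,f_J(r,\y)\bigr)=0\qtq{for all $(r,\y)\in S_{J,t}$.}
$$
\end{prop}

\begin{say}[Equations for $\psi$]\label{limit.say}{\ }

For each $J$ the $P_{J,t}$ lie in a fixed finite dimensional vector space,
and we scale them to lie on its unit sphere. There are finitely many $J$,
so we can choose a sequence of nonzero numbers $t_\nu\to 0$ such that, for
every $J$, the $P_{J,t_\nu}$ converge to a polynomial $P_J\neq 0$.

The $P_J$ do not depend on the weights, which we now choose. A nonzero
polynomial cannot vanish on an open set, so there are $r_0\in\R$ and
$w_1,\dots,w_m>0$ with $\prod_J P_J(r_0,w_J)\neq 0$. Set
$$
Q_J(r,\eta):=P_J(r,\eta\,w_J).
$$
Then $Q_J$ has degree at most $N$ in $r$, and it is nonzero since
$Q_J(r_0,1)\neq 0$. We claim that
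\begin{equation}
\mbox{for every $r$ there is a $J$ such that $Q_J(r,\psi(r))=0$.}
\tag{$*$}
\end{equation}

Fix $r$ and a closed ball $D\subset\R^{n-1}$ whose interior contains all
the minimum points of $\Psi(r,\cdot)$. The functions
$$
\Psi_\nu(\y):=\max_j\frac{F_{j,t_\nu}(r,\y)}{w_j}
$$
converge to $\Psi(r,\cdot)$ uniformly on $D$. Let $\y_\nu$ minimize
$\Psi_\nu$ on $D$. Passing to a subsequence, we may assume that
$\y_\nu\to\y^*$. By uniform convergence,
$\Psi(r,\y^*)=\lim\Psi_\nu(\y_\nu)=\psi(r)$. Hence $\y^*$ lies in the
interior of $D$, and so does $\y_\nu$ for large $\nu$.

For such $\nu$, call an index $j$ {\it active} if
$F_{j,t_\nu}(r,\y_\nu)=w_j\Psi_\nu(\y_\nu)$. The gradients
$\nabla_{\y}F_{j,t_\nu}(r,\y_\nu)$ with $j$ active are linearly dependent.
Otherwise some vector would have scalar product $-1$ with all of them,
and a small step in its direction would decrease $\Psi_\nu$.
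A minimal dependent family in $\R^{n-1}$ has at most $n$ members, so
$(r,\y_\nu)\in S_{J,t_\nu}$ for some set $J$ of active indices.

Passing to a further subsequence, we may assume that $J$ does not depend
on $\nu$. Then
$$
P_{J,t_\nu}\bigl(r,f_J(r,\y_\nu)\bigr)=0
\qtq{and}
F_{j,t_\nu}(r,\y_\nu)=w_j\Psi_\nu(\y_\nu)\quad (j\in J).
$$
In the limit these become $P_J(r,f_J(r,\y^*))=0$ and
$f_J(r,\y^*)=\psi(r)\,w_J$. This proves ($*$), which is the assertion
used in (\ref{proof.say}).
\end{say}

\begin{say}[Proof of (\ref{count.prop})]\label{count.say}{\ }

Put $k=|J|$ and $S=S_{J,t}$. Let $h(T)$ be the dimension of the space of
functions on $S$ given by polynomials of degree at most $T$.
We first show that
\begin{equation}
h(T)\leq\binom{n-1}{k-1}\,d^{\,n-k}\binom{T+k}{k}.
\tag{$**$}
\end{equation}

Since $\deg f_j\leq d$, we have
$$
\partial F_{j,t}/\partial y_l=t\,c_{jl}\,y_l^d+(\mbox{terms of degree}<d).
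$$
Thus, for every $k$--element set $L\subset\{1,\dots,n-1\}$,
$$
\det\bigl(\partial F_{j,t}/\partial y_l\bigr)_{J\times L}
=t^k\det(c_{jl})_{J\times L}\prod_{l\in L}y_l^d
+(\mbox{terms of degree}<kd).
$$
The left side vanishes on $S$, and the coefficient of
$\prod_{l\in L}y_l^d$ is not zero. So any monomial in which at least $k$
of the $y_l$ have exponent $\geq d$ agrees on $S$ with a polynomial of
smaller degree. (For $k=n$ there are no such monomials.)

By induction on the degree, our space of functions is spanned by the other
monomials of degree at most $T$. In each of them at least $n-k$ of the
$n-1$ variables $y_l$ have exponent $<d$. There are
$\binom{n-1}{n-k}=\binom{n-1}{k-1}$ ways to pick $n-k$ of the $y_l$, and
$d^{n-k}$ ways to give them exponents $<d$. There are at most
$\binom{T+k}{k}$ ways to choose the exponents of the remaining $k$
variables, $r$ included. This proves ($**$).

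Since $N=B(n-1)d^n$, we can choose a positive integer $s=s(n,d)$ with
$$
B(n-1)(d+N/s)^n<N+1.
$$
Consider the products
$$
r^a\prod_{j\in J}f_j^{\,b_j}
\qtq{with} 0\leq a\leq N,\quad b_j\geq 0,\quad \sum_j b_j\leq s.
$$
This list has $(N+1)\binom{s+k}{k}$ entries, each of degree at most
$T:=N+ds$. As $T+i\leq (d+N/s)(s+i)$ for $i=1,\dots,k$, the estimate
($**$) gives
$$
h(T)\leq\binom{n-1}{k-1}\,d^{\,n-k}\Bigl(d+\frac Ns\Bigr)^k\binom{s+k}{k}
<(N+1)\binom{s+k}{k}.
$$
So the products satisfy a nontrivial linear relation on $S$, and its
coefficients define $P_{J,t}$. This proves (\ref{count.prop}) and
completes the proof of (\ref{main.thm}).\qed
\end{say}

\begin{rem}
For $d\geq 2$, the count of critical points in \cite[Corollary 14]{kol}
leads to a somewhat better exponent than the one in the statement of the
theorem, namely
$$
N':=\max_{1\leq k\leq n}\binom{n-1}{k-1}d^k(d-1)^{n-k}.
$$
Our argument also gives $N'$, at the cost of one more step.

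In (\ref{deform.say}), deform by $\frac td\sum_l c_{jl}y_l^d$ instead.
After division by $t^k\det(c_{jl})_{J\times L}$, the minor in
(\ref{count.say}) becomes $\prod_{l\in L}y_l^{d-1}+E_L$. Here $E_L$ has
degree at most $k(d-1)$, and its coefficients are polynomials in $1/t$
without constant term. Define a linear map $A_t$ from the polynomials of
degree at most $T$ to themselves as follows. If a monomial is divisible by
$\prod_{l\in L}y_l^{d-1}$ for some $k$--element set $L$, choose one such
$L$, independently of $t$, and replace this factor by
$\prod_{l\in L}y_l^{d-1}+E_L$. The result vanishes on $S_{J,t}$.
Leave all other monomials fixed.

Then $\det A_t$ is a polynomial in $1/t$ with constant term $1$, so $A_t$
is onto for all but finitely many $t$. For these $t$ the fixed monomials
span our space of functions, and ($**$) holds with $(d-1)^{n-k}$ in place
of $d^{n-k}$. Taking $s$ large and $T=N'+ds$, we get (\ref{count.prop})
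with $N'$ in place of $N$, for all but finitely many $t$. We choose the
$t_\nu$ to avoid the exceptions, and the rest of the proof is unchanged.

Koll\'ar suggests that the exponent $d^n$ of (\ref{chain.exmp}) may always
suffice \cite[Remark 5]{kol}. The present method does not decide this.
\end{rem}

\end{document}
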